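\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\sums}{\sideset{}{^*}\sum}
\DeclareMathOperator{\ld}{Ld}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Discrepancy Bounds for Quadratic Twists]{Discrepancy Bounds for Quadratic Twists of Automorphic $L$-functions without a Ramanujan Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be any cuspidal automorphic representation of $\mathrm{GL}_d(\mathbb{A}_{\mathbb{Q}})$ with unitary central character, and let $t\in\mathbb{R}$. We show that the values $-\frac{L'}{L}(1+it,\pi\otimes\chi_D)$, for fundamental discriminants $|D|\le N$, approach their limiting distribution with discrepancy $O(1/\log N)$, uniformly over convex sets. Akbary and Hamieh obtained $O((\log\log N)^2/\log N)$ for rectangles, under a hypothesis on the Satake parameters. We extend our bound to the strip $\max(\frac12,1-\frac1d)<\Re(s)\le1$, and we bound the small values without assuming self-duality. We also show that bounds for individual character sums cannot give a better rate.
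\end{abstract}

\maketitle

\section{Introduction}

To the right of the critical line, the values of an $L$-function behave like those of a random Euler product. For $\log\zeta(\sigma+it)$ this goes back to Bohr and Jessen \cite{BJ}. Lamzouri, Lester and Radziwi\l\l{} \cite{LLR} bounded the discrepancy between the two distributions, for $T\le t\le 2T$ and $\frac12<\sigma<1$, by $O((\log T)^{-\sigma})$. Their method has since been carried over to arithmetic families. Lamzouri and Languasco \cite{LL} treated $\frac{L'}{L}(1,\chi)$ for characters of prime modulus, and Hamieh and McClenagan \cite{HM} obtained the bound $O((\log\log N/\log N)^{\sigma})$ for $\frac{L'}{L}(\sigma,\chi_D)$. Here $\chi_D$ is the Kronecker symbol, and $D$ runs over the set $\F(N)$ of fundamental discriminants with $|D|\le N$.

This paper concerns quadratic twists in arbitrary degree. Let $\pi$ be a cuspidal automorphic representation of $\mathrm{GL}_d(\mathbb{A}_{\mathbb{Q}})$ with unitary central character and Satake parameters $\alpha_{j,\pi}(p)$. Write $\lambda_\pi(p^k)=\sum_j\alpha_{j,\pi}(p)^k$ and
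\[
L(s,\pi\otimes\chi_D)=\prod_p\prod_{j=1}^d\left(1-\frac{\alpha_{j,\pi}(p)\chi_D(p)}{p^s}\right)^{-1}=\sum_{n\ge1}\frac{a_\pi(n)\chi_D(n)}{n^s}.
\]
We use the random model of Granville and Soundararajan \cite{GS}. The variables $\X_p$ are independent, with
\[
\PP(\X_p=1)=\PP(\X_p=-1)=\frac{p}{2(p+1)},\qquad \PP(\X_p=0)=\frac1{p+1},
\]
and $n\mapsto\X_n$ is completely multiplicative. Set
\[
-\ld(s,\pi,\X)=\sum_{n\ge2}\frac{\Lambda(n)\lambda_\pi(n)\X_n}{n^s},\qquad
\log L(s,\pi,\X)=\sum_{n\ge2}\frac{\Lambda(n)\lambda_\pi(n)\X_n}{n^s\log n}.
\]
Let $\PP_N$ be the uniform probability measure on $\F(N)$, and define
\[
\mathbb{D}_s(L'/L;N)=\sup_{\CC}\left|\PP_N\left(-\frac{L'}{L}(s,\pi\otimes\chi_D)\in\CC\right)-\PP\bigl(-\ld(s,\pi,\X)\in\CC\bigr)\right|,
\]
where $\CC$ runs over all convex Borel subsets of $\mathbb{C}$. We define $\mathbb{D}_s(\log L;N)$ in the same way, continuing the logarithm horizontally from $+\infty$. A value that is undefined because of a zero or a pole is set equal to $0$. Lemma \ref{density} shows that this happens rarely.

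Let $\pi_t$ be the twist of $\pi$ with $L(s,\pi_t)=L(s+it,\pi)$. If $\pi_t$ is self-dual, then all the above values at $s=\sigma+it$ are real, and we put $\kappa=1$. Otherwise we put $\kappa=2$. Akbary and Hamieh proved the following.

\begin{thm}\cite[Theorem 1.2]{AH}\label{old}
Suppose that $|\alpha_{j,\pi}(p)|\le p^{\theta}$ for all $j$ and $p$, with some $\theta<\frac14$. If $\CC$ is restricted to half-lines (for $\kappa=1$) or to rectangles with sides parallel to the axes (for $\kappa=2$), then
\[
\mathbb{D}_{1+it}(L'/L;N)\ll\frac{(\log\log N)^2}{\log N}.
\]
\end{thm}

The hypothesis is known for $d\le2$, but not for general $\pi$ of higher degree. The sharpest related bounds that we know of concern $d=1$, real $s$, and the $L$-values themselves. Write $\log_j$ for the $j$-fold logarithm. For $L(1,\chi_D)$, Dong and Wang \cite[Corollary 1.4]{DW} obtained the discrepancy $O(1/(\log N\log_3N))$, and $O(1/(\log N\log_2N))$ under GRH. Also under GRH, Dong, Feng and Wang \cite[Theorem 4]{DFW} obtained $O((\log N\log_2N)^{-\sigma})$ for $L(\sigma,\chi_D)$.

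Our main theorem removes both the hypothesis and the factor $(\log\log N)^2$ from Theorem \ref{old}.

\begin{thm}\label{main}
For every cuspidal automorphic representation $\pi$ of $\mathrm{GL}_d(\mathbb{A}_{\mathbb{Q}})$ with unitary central character and every $t\in\mathbb{R}$,
\[
\mathbb{D}_{1+it}(L'/L;N)\ll_{\pi,t}\frac1{\log N}.
\]
\end{thm}

This is the case $\sigma=1$ of a result in a strip. Put $\sigma_d=\max(\frac12,1-\frac1d)$.

\begin{thm}\label{strip}
Let $\pi$ be as in Theorem \ref{main}, and fix $s=\sigma+it$ with $\sigma_d<\sigma\le1$. Then
\[
\mathbb{D}_{s}(L'/L;N)\ll\frac{(\log\log N)^{1-\sigma}}{(\log N)^{\sigma}},\qquad
\mathbb{D}_{s}(\log L;N)\ll\frac1{(\log N\log\log N)^{\sigma}}.
\]
In particular, for $d\le2$ these bounds hold in the whole range $\frac12<\sigma\le1$.
\end{thm}

\begin{remarks}\label{rem}
(i) We use two recent theorems, which we cite as preprints. One is Jiang's proof \cite{Jiang} of Hypothesis H of Rudnick and Sarnak. That hypothesis was already known for $d\le4$, and it is immediate under the assumption of Theorem \ref{old}. The other is the zero-free half-plane $\Re(s)>\frac78$ for Dirichlet $L$-functions \cite{OAI}, which enters only in Lemma \ref{charsum}(i). No zero-free half-plane is needed for $L(s,\pi\otimes\chi_D)$. Proofs of GRH for Dirichlet $L$-functions have also been announced (see \cite{Liu}), but we do not use them.

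\noindent(ii) Without \cite{OAI}, we prove Theorem \ref{strip} with $\log N$ replaced by $\log N\log_3N/\log_2N$. The resulting bound $\mathbb{D}_{1+it}(L'/L;N)\ll\log_2N/(\log N\log_3N)$ still holds for every $\pi$ and still improves Theorem \ref{old}.

\noindent(iii) For trivial $\pi$ and $t=0$, the second bound of Theorem \ref{strip} is the one found under GRH in \cite{DW,DFW}, and we do not claim that case as new. The first bound improves that of \cite{HM} by a factor $(\log\log N)^{2\sigma-1}$. For general $\pi$, a remark in \cite{AH} anticipates the bound $O((\log\log N/\log N)^\sigma)$ in an unspecified range $1-c_\pi<\sigma<1$.
\end{remarks}

As an application we bound the small values. Theorem 1.5 of \cite{AH} gives values of size $O((\log\log N)^2/\log N)$ when $\kappa=1$ and $\theta<\frac14$. We need neither condition.

\begin{thm}\label{small}
Let $\pi$ and $t$ be as in Theorem \ref{main}. There is $C>0$ such that, for large $N$ and $C/\log N\le r\le1$,
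\[
\#\left\{D\in\F(N):\left|\frac{L'}{L}(1+it,\pi\otimes\chi_D)\right|\le r\right\}\asymp r^{\kappa}N.
\]
In particular, the minimum of $|\frac{L'}{L}(1+it,\pi\otimes\chi_D)|$ over $D\in\F(N)$ is $O(1/\log N)$.
\end{thm}

We expect the true discrepancy to be bounded by a negative power of $N$, for all $\sigma>\frac12$ and all $d$. We do not prove this. Our last result shows that a better rate would require more than upper bounds for individual character sums, even bounds stronger than GRH provides.

\begin{thm}\label{barrier}
Let $\pi$ be trivial, $\frac12<\sigma\le1$ and $B\ge1$. For each large $N$ there is a probability measure $\PP'\le3\PP$ whose expectation $\E'$ satisfies
\[
|\E'[\X_m]-\E[\X_m]|\le N^{-B}\quad\text{for all }m\ge1,
\]
and an interval $I$ such that
\[
\bigl|\PP'(-\ld(\sigma,\pi,\X)\in I)-\PP(-\ld(\sigma,\pi,\X)\in I)\bigr|\gg_{B,\sigma}\frac{(\log\log N)^{1-\sigma}}{(\log N)^\sigma}.
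\]
The same holds for $\log L(\sigma,\pi,\X)$, with the lower bound $(\log N\log\log N)^{-\sigma}$.
\end{thm}

As in \cite{LLR} and \cite{AH}, we compare characteristic functions and then apply a smoothing inequality. In Section \ref{prelim} we use Heath-Brown's large sieve to approximate the arithmetic values by short Dirichlet polynomials in the range $\sigma>\sigma_d$. Section \ref{random} treats the random model. The longer range of frequencies is obtained in Sections \ref{bridge} and \ref{charfn}. There we keep the small primes exactly, and we truncate the exponential on each dyadic block of larger primes at its own degree. Dong and Wang \cite{DW} use this idea for $L(1,\chi_D)$, and blockwise truncation is familiar from \cite{RaS}. Our version bounds the truncation error by a single nonnegative polynomial, and it needs only the mean square of the coefficients. In Section \ref{decay} we prove that the characteristic function of the model decays for every $\pi$. The theorems are deduced in Sections \ref{pfmain}--\ref{pfbarrier}.

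\subsection*{Conventions and Notation}
Replacing $\pi$ by $\pi_t$, we assume from now on that $t=0$. We fix $\sigma\in(\sigma_d,1]$ and $\ell\in\{0,1\}$, and put
\[
\LL(D)=\begin{cases}\log L(\sigma,\pi\otimes\chi_D)&\text{if }\ell=0,\\ -\frac{L'}{L}(\sigma,\pi\otimes\chi_D)&\text{if }\ell=1.\end{cases}
\]
The corresponding random series is $\LL(\X)=\sum_nc(n)\X_n$, where $c$ is supported on prime powers and
\[
c(p^k)=\frac{(k\log p)^\ell\lambda_\pi(p^k)}{k\,p^{k\sigma}}.
\]
These values lie in $\V$, where $\V=\mathbb{R}$ if $\kappa=1$ and $\V=\mathbb{C}$ if $\kappa=2$. We write $\langle z,w\rangle=\Re(\bar zw)$, and $\E_N$ for the average over $\F(N)$. The parameter $N$ is large. Constants may depend on $\pi$, $\sigma$, $\epsilon$ and other fixed parameters. The positive constants $\delta$ and $\epsilon$ may change from line to line, and $\epsilon$ can be taken arbitrarily small.

\section{Preliminary Results}\label{prelim}

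\subsection{Prime Number Sums}
We use three known results. First, by \cite{RS} and \cite{MS},
\begin{equation}\label{LRS}
|\alpha_{j,\pi}(p)|\le p^{\theta},\qquad \theta=\frac12-\frac1{d^2+1}.
\end{equation}
More generally, the local $L$-factors of a unitary cuspidal representation of $\mathrm{GL}_d$ are holomorphic for $\Re(s)>\theta$ at every place.

Second, Jiang \cite[Theorem 1.1]{Jiang} proved Hypothesis H: the series $\sum_p(\log p)^2|\lambda_\pi(p^k)|^2p^{-k}$ converges for each $k\ge2$. Using this for $k\le d^2+1$ and \eqref{LRS} for larger $k$, we get
\begin{equation}\label{H}
\sum_p\eta_p<\infty,\qquad\text{where }\ \eta_p=\sum_{k\ge2}\frac{(k\log p)^2|\lambda_\pi(p^k)|^2}{p^k}.
\end{equation}

Third, Hypothesis H and the prime number theorem for $\pi\times\tilde\pi$ and $\pi\times\pi$ give (see \cite[Theorem 2.1]{AH})
\begin{equation}\label{PNT}
\sum_{p\le x}|\lambda_\pi(p)|^2\log p\sim x,\qquad \sum_{p\le x}\lambda_\pi(p)^2\log p=c_\pi x^{1+i\tau_\pi}+o(x).
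\end{equation}
Here $\tau_\pi$ is real, and $c_\pi$ is either $0$ or $(1+i\tau_\pi)^{-1}$. The case $c_\pi=1$ occurs only when $\pi$ is self-dual. Thus $|c_\pi|<1$ if $\kappa=2$.

Put $\alpha(p)=\max_j|\alpha_{j,\pi}(p)|$. At an unramified prime, the multiset of the moduli $|\alpha_{j,\pi}(p)|$ is stable under inversion. Hence, at such primes,
\begin{equation}\label{lowdeg}
\alpha(p)\le|\lambda_\pi(p)|+2\qquad\text{if }d\le3.
\end{equation}
Finally, we set
\[
b_p=\sum_{k\ge1}|c(p^k)|,\qquad r_p=\sum_{k\ge2}|c(p^k)|,\qquad o_p=\sum_{k\text{ odd}}c(p^k),\qquad v(x)=x^{1-2\sigma}(\log x)^{2\ell-1}.
\]

\begin{lem}\label{sums}
There is $x_0\ge2$ such that the following hold for $x\ge x_0$.
\begin{enumerate}
\item[(i)] $\sum_p\sum_{k\ge2}|\lambda_\pi(p^k)|p^{-k\beta}<\infty$ for every $\beta>\sigma_d$.
\item[(ii)] $b_p\ll p^{\theta-\sigma}\log p$ and $\sum_{p>x}b_p^2\ll v(x)$.
\item[(iii)] $\sum_{p>x}\langle z,o_p\rangle^2\gg|z|^2v(x)$, uniformly for $z\in\V$.
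\item[(iv)] If $\sigma=1$, then $\sum_{p>x}r_p=o(v(x)^{1/2})$ as $x\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\beta>\frac12$, the Cauchy--Schwarz inequality gives
\[
\sum_{k\ge2}\frac{(k\log p)|\lambda_\pi(p^k)|}{p^{k\beta}}\ll\eta_p^{1/2}p^{1-2\beta}.
\]
By \eqref{H}, this is summable over $p$ if $\beta>\frac34$, which proves (i) for $d\ge4$. For $d\le3$, the inner sum in (i) is $\ll\alpha(p)^2p^{-2\beta}$, and we apply \eqref{lowdeg} and \eqref{PNT}.

Taking $\beta=\sigma$ above gives $r_p\ll\eta_p^{1/2}p^{1-2\sigma}$. Therefore
\begin{equation}\label{rp}
\sum_{p>x}r_p^2\ll x^{2-4\sigma}=o(v(x)).
\end{equation}
For $\sigma=1$ it also gives $\sum_{p>x}r_p\ll(\sum_{p>x}\eta_p)^{1/2}(x\log x)^{-1/2}$, which proves (iv). Part (ii) follows from \eqref{LRS}, \eqref{rp}, and partial summation in \eqref{PNT}.

For (iii), note that $\langle z,w\rangle^2=\frac12|z|^2|w|^2+\frac12\Re(\bar z^2w^2)$ for complex $z,w$, and that $\langle z,w\rangle^2=z^2w^2$ for real $z,w$. So in both cases \eqref{PNT} shows that
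\[
\sum_{p\le x}\langle z,\lambda_\pi(p)\rangle^2\log p\asymp|z|^2x
\]
for large $x$, uniformly in $z\in\V$. If $C$ is a large constant, the same sum over $x<p\le Cx$ is therefore $\gg|z|^2x$. Hence $\sum_{x<p\le Cx}\langle z,c(p)\rangle^2\gg|z|^2v(x)$. Since $|o_p-c(p)|\le r_p$, we conclude by \eqref{rp}.
\end{proof}

\subsection{The Quadratic Large Sieve}
Let $q$ be twice the conductor of $\pi$. A star on a sum restricts it to integers coprime to $q$. Put
\[
L^*(s,D)=\sums_{n}\frac{a_\pi(n)\chi_D(n)}{n^s}.
\]
This is the $L$-function of the cuspidal representation obtained by twisting $\pi$ by $\chi_D$, with the factors at $p\mid q$ removed. It is entire, except for at most one $D$ when $d=1$. We discard that $D$ for the rest of this section. By \eqref{LRS}, the quotient $L(s,\pi\otimes\chi_D)/L^*(s,D)$ is holomorphic and of size $\asymp1$ for $\Re(s)\ge\frac12$.

Write $\|F\|^2=N^{-1}\sum_{D\in\F(N)}|F(D)|^2$. Heath-Brown's inequality \cite[Theorem 1]{HB}, together with quadratic reciprocity, gives
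\begin{equation}\label{HB}
\Bigl\|\sum_{n\le M}a_n\chi_D(n)\Bigr\|^2\ll(MN)^\epsilon\Bigl(1+\frac MN\Bigr)\sum_{n\le M}|a_n|^2
\end{equation}
for any complex numbers $a_n$ supported on odd squarefree $n$.

Let $\mu_\pi(n)$ be the coefficients of $1/L(s,\pi)$, and let $\Xi=|a_\pi|*|\mu_\pi|$. Put $\vartheta=0$ if $d\le3$ and $\vartheta=\frac14$ if $d\ge4$, and set
\[
\Delta(M)=M^\vartheta+(M/N)^{1/2},\qquad X=N^{\max(1,d/2)}.
\]
We record that
\begin{equation}\label{numer}
\tfrac12+\vartheta\le\sigma_d,\qquad X^{1-\sigma_d}=N^{1/2},\qquad N^d\le X^2,\qquad\Delta(X)\ll(X/N)^{1/2}.
\end{equation}

\begin{lem}\label{sieve}
If $|\xi(n)|\le\Xi(n)$ for all $n$, then for $M\ge1$,
\[
\Bigl\|\sums_{n\le M}\xi(n)\chi_D(n)\Bigr\|\ll(MN)^\epsilon M^{1/2}\Delta(M).
\]
\end{lem}

\begin{proof}
Both $|a_\pi(n)|^2$ and $|\mu_\pi(n)|^2$ are at most the $n$-th coefficient of $L(s,\pi\times\tilde\pi)$ (see \cite[Section 3]{Jiang}). That series converges for $\Re(s)>1$. By Cauchy--Schwarz and the divisor bound, it follows that $\sum_{n\le M}\Xi(n)^2\ll M^{1+\epsilon}$.

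Write $n=ef^2$ with $e$ squarefree, and let $\Sigma_f$ be the sum of $\Xi(n)^2$ over the $n\le M$ coprime to $q$ with a given $f$. By \eqref{HB} and the triangle inequality, the norm in question is
\[
\ll(MN)^\epsilon\sum_{f\le\sqrt M}\Bigl(1+\frac{(M/N)^{1/2}}{f}\Bigr)\Sigma_f^{1/2}.
\]
Since $\sum_f\Sigma_f\ll M^{1+\epsilon}$, we have $\sum_ff^{-1}\Sigma_f^{1/2}\ll M^{1/2+\epsilon}$ and $\sum_f\Sigma_f^{1/2}\ll M^{3/4+\epsilon}$. This settles the case $d\ge4$.

For $d\le3$, extend $\alpha$ completely multiplicatively. Then $\Xi(n)\ll n^\epsilon\alpha(n)$, and $\sum_n\alpha(n)^2n^{-1-\epsilon}$ converges by \eqref{LRS}, \eqref{PNT} and \eqref{lowdeg}. Hence $\Sigma_f\ll M^{1+\epsilon}\alpha(f)^4/f^2$, and so $\sum_f\Sigma_f^{1/2}\ll M^{1/2+\epsilon}$.
\end{proof}

\begin{lem}\label{second}
For real $\tau$, we have $\|L^*(\frac12+i\tau,D)\|\ll N^\epsilon(X/N)^{1/2}(1+|\tau|)^d$.
\end{lem}

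\begin{proof}
We use Ramachandra's reflection method \cite{Ram}. The functional equation reads
\[
L^*(s,D)=\gamma_D(s)\overline{L^*(1-\bar s,D)}.
\]
Here $\gamma_D(s)$ is the product of the root number, the power $Q_D^{1/2-s}$ of the conductor $Q_D\ll N^d$, and the quotients of the local factors at $1-s$ and $s$ for the places dividing $q\infty$. These local factors range over a finite set as $D$ varies. So $\gamma_D$ is holomorphic for $\Re(s)\le\frac12$, and Stirling's formula gives
\[
\gamma_D(s)\ll\bigl(N(1+|s|)\bigr)^{d(1/2-\Re(s))}\qquad(-1\le\Re(s)\le\tfrac12).
\]
For $s=\frac12+i\tau$, Mellin inversion and a contour shift give
\[
L^*(s,D)=\sums_n\frac{a_\pi(n)\chi_D(n)}{n^s}e^{-n/X}-\frac1{2\pi i}\int_{(-3/4)}\gamma_D(s+w)\sums_n\frac{\overline{a_\pi(n)}\chi_D(n)}{n^{1-s-w}}\,\Gamma(w)X^w\,dw.
\]
Split both sums into dyadic blocks $M\le n<2M$ and apply Lemma \ref{sieve}. A block of the first sum has norm $\ll(MN)^\epsilon\Delta(M)e^{-M/X}$.

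In the integral, move the blocks with $M\le X$ to the line $\Re(w)=-\epsilon$. Since $N^d/X\le X$, a block integrated on $\Re(w)=-\eta$ contributes
\[
\ll(X/M)^\eta(MN)^\epsilon\Delta(M)(1+|\tau|)^d.
\]
Here $\eta=\epsilon$ for $M\le X$, and $\eta=\frac34$ for $M>X$. Summing over $M$ gives $N^\epsilon\Delta(X)(1+|\tau|)^d$, and we apply \eqref{numer}.
\end{proof}

\subsection{Short Dirichlet Polynomials}

\begin{lem}\label{density}
Let $\sigma_d<\beta<1$. There is $\delta>0$ such that, for all but $O(N^{1-\delta})$ of the $D\in\F(N)$, the function $L(s,\pi\otimes\chi_D)$ has no zero with $\Re(s)\ge\beta$ and $|\Im(s)|\le N^\delta$.
\end{lem}

\begin{proof}
This is the classical mollifier argument. Fix $\beta_0\in(\sigma_d,\beta)$, let $Z$ be a small power of $N$, and put
\[
G_D(s)=L^*(s,D)\sums_{n\le Z}\frac{\mu_\pi(n)\chi_D(n)}{n^s}-1.
\]
For $\Re(s)>1$ we have $G_D(s)=\sum^*_{n>Z}\xi(n)\chi_D(n)n^{-s}$ with $|\xi|\le\Xi$. For $\beta_0\le\Re(s)\le\frac54$,
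\[
G_D(s)=\sums_{n>Z}\frac{\xi(n)\chi_D(n)}{n^s}e^{-n/X}-\frac1{2\pi i}\int_{(1/2-\Re(s))}G_D(s+w)\Gamma(w)X^w\,dw.
\]
Apply Lemma \ref{sieve} to the dyadic blocks of the sum. In the integral, bound the mollifier trivially by $O(Z)$ and apply Lemma \ref{second}. This gives
\[
\|G_D(s)\|\ll N^\epsilon\bigl(Z^{1/2+\vartheta-\beta_0}+ZX^{1-\beta_0}N^{-1/2}\bigr)(1+|s|)^d.
\]
By \eqref{numer}, we can choose $Z$ and then $\epsilon$ so that this is $\ll N^{-\delta_1}(1+|s|)^d$ for some $\delta_1>0$.

Suppose that $L^*(s_0,D)=0$ with $\beta\le\Re(s_0)\le1$ and $|\Im(s_0)|\le T$. Then $G_D(s_0)=-1$. By subharmonicity, the integral of $|G_D|^2$ over the disc with center $s_0$ and radius $\min(\beta-\beta_0,\frac14)$ is $\gg1$. Integrating our bound over $\beta_0\le\Re(s)\le\frac54$, $|\Im(s)|\le T+1$ shows that there are $O(N^{1-2\delta_1}T^{2d+1})$ such $D$. Take $T=N^{\delta_1/(2d+1)}$. There are no zeros with $\Re(s)>1$, so the lemma follows.
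\end{proof}

Fix a smooth function $W:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Let $Y=(\log N)^A$, where $A\ge2$ is a sufficiently large constant, and put
\[
\LL_Y(D)=\sum_nc(n)W(n/Y)\chi_D(n),\qquad\LL_Y(\X)=\sum_nc(n)W(n/Y)\X_n.
\]

\begin{prop}\label{short}
For all but $O(N^{1-\delta})$ of the $D\in\F(N)$, we have $\LL(D)=\LL_Y(D)+O((\log N)^{-10})$.
\end{prop}

\begin{proof}
Fix $\sigma_d<\beta<\beta_1<\sigma$, put $T=N^\delta$ with $\delta$ as in Lemma \ref{density}, and let $D$ be outside the exceptional set of that lemma. Let $F$ be $\log L(s,\pi\otimes\chi_D)$ or $-\frac{L'}{L}(s,\pi\otimes\chi_D)$, according as $\ell=0$ or $1$. The convexity bound and the Borel--Carath\'eodory theorem give $F(s)\ll\log N$ for $\Re(s)\ge\beta_1$ and $|\Im(s)|\le T/2$.

The Mellin transform $\widetilde W$ of $W$ decays rapidly in vertical strips. Its only pole is at $0$, and is simple with residue $1$. We have
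\[
\LL_Y(D)=\frac1{2\pi i}\int_{(2)}F(\sigma+w)\widetilde W(w)Y^w\,dw.
\]
Moving the part with $|\Im(w)|\le T/2$ to $\Re(w)=\beta_1-\sigma$ gives
\[
\LL_Y(D)=\LL(D)+O(Y^{\beta_1-\sigma}\log N+Y^2/T).
\]
This suffices when $A$ is large.
\end{proof}

\section{The Random Model}\label{random}

The expectation $\E[\X_m]$ equals $\prod_{p\mid m}\frac p{p+1}$ if $m$ is a square, and it vanishes otherwise. For $x\in\{-1,0,1\}$, put
\[
g_p(x)=\sum_{k\ge1}c(p^k)x^k=o_px+e_px^2,\qquad\text{where }\ e_p=\sum_{k\text{ even}}c(p^k).
\]
Then $|g_p(x)|\le b_p$ and $|e_p|\le r_p$. We shall use Hoeffding's lemma: a real random variable $\xi$ with $|\xi|\le b$ satisfies $\E[e^{u(\xi-\E[\xi])}]\le e^{u^2b^2/2}$ for all real $u$.

\begin{lem}\label{model}
The series $\LL(\X)$ converges almost surely and equals $\sum_pg_p(\X_p)$. Moreover,
\[
\E\bigl[|\LL(\X)-\LL_Y(\X)|\bigr]\ll(\log N)^{-10},\qquad\PP(|\LL(\X)|\ge R)\ll e^{-\delta R^2}\quad(R\ge0).
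\]
\end{lem}

\begin{proof}
By Lemma \ref{sums}(i), the terms with composite $n$ converge absolutely, and those with $n>Y$ contribute $O(Y^{-\delta})$. The terms $c(p)\X_p$ are independent and centered, and $\sum_{p>Y}|c(p)|^2\ll v(Y)$. So their sum converges almost surely and in mean square, and the first bound holds when $A$ is large. The second bound follows by applying Hoeffding's lemma to the real and imaginary parts of $\sum_pc(p)\X_p$.
\end{proof}

\section{Bridging Lemmas}\label{bridge}

Call a number $K$ \emph{admissible} if $\sqrt{\log N}\le K\le\log N$ and
\begin{equation}\label{adm}
\bigl|\E_N[\chi_D(m)]-\E[\X_m]\bigr|\le e^{-K}
\end{equation}
whenever $m$ has at most $K$ distinct prime factors, none of which exceeds $2Y$.

\begin{lem}\label{charsum}
\begin{enumerate}
\item[(i)] The value $K=\frac1{20}\log N$ is admissible.
\item[(ii)] Independently of \cite{OAI}, some $K\asymp\log N\log_3N/\log_2N$ is admissible.
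\end{enumerate}
\end{lem}

\begin{proof}
Since $x^3=x$ on $\{-1,0,1\}$, we may assume that $m$ is cubefree. Then $\log m\ll\log N\log_2N$. If $m$ is a square, the left side of \eqref{adm} is $O(N^{-1/2}2^{\omega(m)})$ by \cite[p.~1017]{GS}, which suffices. So let $m$ be a non-square.

(i) The following deduction is standard; compare \cite[Section 2]{DWZZ}. Write $m=2^\nu m'$ with $m'$ odd, and $D=\pm2^an$ with $a\in\{0,2,3\}$ and $n$ odd, positive and squarefree. We detect the congruence condition on $n$ with characters $\psi_0$ modulo $4$. Then $\sum_D\chi_D(m)$ becomes a bounded linear combination of $O(1)$ sums
\[
\sum_{n\le N/2^a}\mu^2(n)\psi(n),\qquad\psi(n)=\psi_0(n)\Bigl(\frac2n\Bigr)^\nu\Bigl(\frac n{m'}\Bigr).
\]
Each $\psi$ is a non-principal character modulo $8m$, because $m$ is not a square.

By the main theorem of \cite{OAI}, no Dirichlet $L$-function vanishes in $\Re(s)>\frac78$. Also $L(s,\psi)\ll m|s|$ for $\Re(s)\ge\frac12$. Consider circles centered at $2+i\tau$, where $|\tau|\le N$. On the circle of radius $1.12$, the Borel--Carath\'eodory theorem gives $\log L(s,\psi)\ll\log(mN)$. On the circle of radius $\frac12$ this logarithm is bounded. By Hadamard's three circles theorem, there is an absolute $\gamma<1$ such that
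\[
\log L(s,\psi)\ll(\log(mN))^\gamma=o(\log N)\qquad(\Re(s)\ge\tfrac9{10},\ |\Im(s)|\le N).
\]
Now apply Perron's formula to $L(s,\psi)/L(2s,\psi^2)$, truncated at height $N$, and move the contour to $\Re(s)=\frac9{10}$. Each of the above sums is then $O(N^{9/10+\epsilon})$, and \eqref{adm} follows.

(ii) Let $m_0$ be the squarefree part of $m$. The Graham--Ringrose estimate, in the form of \cite[Lemma 4.2]{GS} (see also the proof of \cite[Lemma 2.2]{DW}), implies that
\[
|\E_N[\chi_D(m)]|\le\exp\left(-\frac{k\log N}{8\cdot2^k}+\frac{\log m_0}{7\cdot2^k}+O(\omega(m)+\log Y)\right),
\]
uniformly for integers $k\ge2$. Take $k=\lfloor\log_3N\rfloor$ and $K=k\log N/(2\log(2Y))$. Then $\log m_0\le\frac12k\log N$, so the exponent is at most $-\frac3{56}k2^{-k}\log N+O(K)$. This is less than $-K$, since $2^k=o(\log Y)$.
\end{proof}

\begin{prop}\label{key}
There is $c_0>0$ with the following property. If $K$ is admissible and
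\begin{equation}\label{U}
U=c_0K^\sigma(\log K)^{\sigma-\ell},
\end{equation}
then for all $|z|\le U$,
\[
\E_N\bigl[e^{i\langle z,\LL_Y(D)\rangle}\bigr]=\E\bigl[e^{i\langle z,\LL_Y(\X)\rangle}\bigr]+O\bigl((\log N)^{-10}\bigr).
\]
\end{prop}

\begin{proof}
We work with polynomials in variables $x_p\in\{-1,0,1\}$, for $p\le2Y$, and evaluate them at $x_p=\chi_D(p)$ or at $x_p=\X_p$. Let $\|P\|_1$ be the sum of the absolute values of the coefficients of $P$. This norm is submultiplicative. By \eqref{adm}, if each monomial of $P$ involves at most $K$ distinct variables, then
\begin{equation}\label{transfer}
|\E_N[P]-\E[P]|\le e^{-K}\|P\|_1.
\end{equation}
Put
\[
f_p=\sum_{k\ge1}\langle z,c(p^k)\rangle W(p^k/Y)x_p^k.
\]
This is a real polynomial with $\|f_p\|_1\le|z|b_p$, and it vanishes for $p>2Y$. The function to be averaged is $F=\exp(i\sum_pf_p)$.

\smallskip
\emph{Step 1: blocks of primes.} Let $h=c_1K$, where $c_1>0$ is a small absolute constant fixed in Step 3, and let $y=h\log h$. For $1\le j\le J$, let $I_j$ be the set of primes in $(2^{j-1}y,2^jy]$. Here $J\ll\log_2N$ is the least integer with $2^Jy\ge2Y$. Put
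\[
T_j=\sum_{p\in I_j}\bigl(f_p-\E[f_p]\bigr),\qquad V_j=|z|^2\sum_{p\in I_j}b_p^2.
\]
We have $v(y)\asymp h^{1-2\sigma}(\log h)^{2\ell-2\sigma}$. So Lemma \ref{sums}(ii) and \eqref{U} give $V_j\ll_{c_1}c_0^2\,h\,j\,2^{-(2\sigma-1)j}$. We choose $c_0$ so small in terms of $c_1$ that
\begin{equation}\label{Vj}
V_j\le\frac h{4j^3}\qquad(1\le j\le J).
\end{equation}
The implied constants in the rest of Step 1 and in Step 3 are absolute. Since $|I_j|\ll2^jh$, Cauchy--Schwarz gives
\begin{equation}\label{Tj}
\|T_j\|_1\le2(|I_j|V_j)^{1/2}\ll2^jh.
\end{equation}
We can write $F=H\prod_je^{iT_j}$, where $H$ is a constant of modulus $1$ times $\prod_{p\le y}e^{if_p}$. On $\{-1,0,1\}$, each $e^{if_p}$ agrees with a polynomial $1+ax_p+a'x_p^2$ with $|a|\le1$ and $|a'|\le2$. There are at most $2h$ primes up to $y$. So $H$ is represented by a polynomial with $\|H\|_1\le4^{2h}$.

\smallskip
\emph{Step 2: a polynomial bound for the error.} Let $h_j=2\lceil h/j^3\rceil$, and put
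\[
P_j=\sum_{k<h_j}\frac{(iT_j)^k}{k!},\qquad R_j=\frac{T_j^{h_j}}{h_j!},\qquad P=H\prod_{j\le J}P_j,\qquad R=\prod_{j\le J}(1+R_j)-1.
\]
Since $T_j$ is real and $h_j$ is even, Taylor's theorem gives $|e^{iT_j}-P_j|\le R_j$. Write each $P_j$ as $e^{iT_j}$ plus an error, and expand the product. As $|H|=1$, we find that
\begin{equation}\label{sandwich}
|F-P|\le R\qquad\text{for every choice of }x_p\in\{-1,0,1\}.
\end{equation}

\smallskip
\emph{Step 3: the size of $P$ and $R$.} With $\Lambda_j=2^jj^3$, the bound \eqref{Tj} gives
\[
\sum_{k\le h_j}\frac{\|T_j\|_1^k}{k!}\le\Lambda_j^{h_j}\exp\bigl(\|T_j\|_1/\Lambda_j\bigr)\le\exp(O(jh_j)).
\]
Moreover $\sum_jjh_j\ll h+J^2\ll h$. Hence there is an absolute constant $C$ such that $\|P\|_1+\|R\|_1\le e^{Ch}$, and such that each monomial of $P$ or $R$ involves at most $2h+\sum_jh_j\le Ch$ variables. Take $c_1=1/(2C)$. Then \eqref{transfer} and \eqref{sandwich} give
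\[
|\E_N[F]-\E[F]|\le|\E_N[P]-\E[P]|+\E_N[R]+\E[R]\le e^{-K/2}+2\E[R].
\]

\smallskip
\emph{Step 4: the mean of $R$ in the model.} The power series of $\cosh$ shows that $R_j\le e^{-h_j}\cosh(eT_j)$. By Hoeffding's lemma and \eqref{Vj},
\[
\E[R_j]\le\exp\bigl(-h_j+\tfrac12e^2V_j\bigr)\le e^{-h_j/2}\le e^{-h/J^3}.
\]
The $R_j$ are independent in the model, so $\E[R]\ll Je^{-h/J^3}$. Since $h\gg\sqrt{\log N}$ and $J\ll\log_2N$, the proposition follows.
\end{proof}

\section{The Characteristic Function}\label{charfn}

For $z\in\V$, let $\Phi_N(z)=\E_N[e^{i\langle z,\LL(D)\rangle}]$ and $\Phi_{\mathrm{rand}}(z)=\E[e^{i\langle z,\LL(\X)\rangle}]$.

\begin{thm}\label{fourier}
Let $K$ be admissible, and let $U$ be given by \eqref{U}. Then
\[
\Phi_N(z)=\Phi_{\mathrm{rand}}(z)+O(U^{-7})\qquad(|z|\le U).
\]
\end{thm}

\begin{proof}
By Proposition \ref{short} and Lemma \ref{model}, replacing $\LL$ by $\LL_Y$ changes either characteristic function by $O(U(\log N)^{-10}+N^{-\delta})$. Now apply Proposition \ref{key}. Since $U\ll\log N\log_2N$, the total error is $\ll(\log N)^{-8}\ll U^{-7}$.
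\end{proof}

\section{The Exponential Decay}\label{decay}

Let $\Psi_y$ be the characteristic function of $\sum_{p>y}g_p(\X_p)$.

\begin{prop}\label{exp}
There are $a,c_2>0$ such that, for all $y\ge x_0$ and $z\in\V$,
\begin{equation}\label{dec}
|\Psi_y(z)|\le\exp\bigl(-c_2\min(|z|^2v(y),|z|^a)\bigr).
\end{equation}
Moreover, $\LL(\X)$ has a smooth density $\rho$ on $\V$, and $\rho(x)\ll e^{-\delta|x|^2}$.
\end{prop}

\begin{proof}
The even part $e_px^2$ of $g_p$ takes the same value at $x=1$ and $x=-1$, so it contributes only a phase to those two terms. Thus, whenever $|z|b_p\le1$,
\[
\bigl|\E[e^{i\langle z,g_p(\X_p)\rangle}]\bigr|\le\frac1{p+1}+\frac p{p+1}|\cos\langle z,o_p\rangle|\le\exp\bigl(-\tfrac14\langle z,o_p\rangle^2\bigr).
\]
Fix $\theta'\in(\theta,\frac12)$ and put $x=\max(y,C|z|^{1/(\sigma-\theta')})$, with $C$ large. By Lemma \ref{sums}(ii), we have $|z|b_p\le1$ for all $p>x$. Lemma \ref{sums}(iii) then gives $|\Psi_y(z)|\le\exp(-\delta|z|^2v(x))$.

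If $x=y$, this proves \eqref{dec}. Otherwise $|z|\gg1$, and $|z|^2v(x)\gg|z|^a$ for any fixed $a$ with
\[
0<a<2-\frac{2\sigma-1}{\sigma-\theta'}=\frac{1-2\theta'}{\sigma-\theta'}.
\]
Such an $a$ exists because $\theta'<\frac12$. This proves \eqref{dec} in general.

Since $|\Phi_{\mathrm{rand}}|\le|\Psi_{x_0}|$, Fourier inversion gives a smooth density $\rho$ that is bounded and Lipschitz. The Lipschitz property implies $\rho(x)^{\kappa+1}\ll\PP(|\LL(\X)-x|\le1)$. The last assertion now follows from Lemma \ref{model}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{strip}}\label{pfmain}

We need a smoothing inequality of Esseen type for convex sets. Such inequalities are classical, and we include a proof of the form we use.

\begin{lem}\label{smooth}
Let $U\ge1$, and let $\mu$ and $\nu$ be probability measures on $\V$ whose characteristic functions differ by $O(U^{-7})$ for $|z|\le U$. Suppose that $\nu$ has a density $\rho(x)\ll(1+|x|)^{-4}$. Then
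\[
\mu(\CC)-\nu(\CC)\ll1/U
\]
uniformly over convex Borel sets $\CC\subset\V$. If $\CC$ lies in the ball $|x|\le r$, where $1/U\le r\le1$, then the bound improves to $r^{\kappa-1}/U$.
\end{lem}

\begin{proof}
Suppose first that $\CC$ is nonempty and lies in the ball $|x|\le U$. Fix an even Schwartz function $\phi\ge0$ with integral $1$ whose Fourier transform is supported in the unit ball. Put $\phi_U(x)=U^\kappa\phi(Ux)$ and
\[
\Omega(x)=\bigl(1+U\dist(x,\partial\CC)\bigr)^{-4}.
\]
The decay of $\phi$ and the inequality $\Omega(x-x')\ge\Omega(x)(1+U|x'|)^{-4}$ give
\[
|\mathbf{1}_\CC-\mathbf{1}_\CC*\phi_U|\ll\Omega\ll\Omega*\phi_U.
\]
For integrable $g$, Fourier inversion gives $\int g*\phi_U\,d(\mu-\nu)\ll U^{\kappa-7}\int|g|$. We apply this with $g=\mathbf{1}_\CC$ and with $g=\Omega$, both of which have integral $O(U^\kappa)$. Since $\rho*\phi_U\ll(1+|x|)^{-4}$, we obtain
\begin{equation}\label{sm}
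\mu(\CC)-\nu(\CC)\ll U^{-3}+\int\Omega*\phi_U\,d\nu\ll U^{-3}+\int_\V\frac{\Omega(x)}{(1+|x|)^4}\,dx.
\end{equation}
By convexity, the points of any unit cube that lie within distance $h$ of $\partial\CC$ have measure $O(h)$. So $\Omega$ has integral $O(1/U)$ over each unit cube, and \eqref{sm} is $O(1/U)$.

If $\CC$ lies in the ball $|x|\le r$, the whole $h$-neighborhood of $\partial\CC$ has measure $O(h(r+h)^{\kappa-1})$. In that case \eqref{sm} is $O(r^{\kappa-1}/U)$.

Finally, $\nu(|x|>U)\ll U^{-2}$. Applying the bounded case to the ball $|x|\le U$ shows that $\mu(|x|>U)\ll1/U$. So a general $\CC$ may be replaced by its intersection with this ball.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{strip}]
Let $\mu$ and $\nu$ be the distributions of $\LL(D)$ and $\LL(\X)$. Both are supported on $\V$, and a convex subset of $\mathbb{C}$ meets $\V$ in a convex set. By Theorem \ref{fourier} and Proposition \ref{exp}, Lemma \ref{smooth} applies. For every admissible $K$, the discrepancy is therefore
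\[
\ll K^{-\sigma}(\log K)^{\ell-\sigma}.
\]
Lemma \ref{charsum}(i) now gives Theorem \ref{strip}, and the case $\sigma=\ell=1$ is Theorem \ref{main}. Using Lemma \ref{charsum}(ii) instead gives the assertion in Remarks \ref{rem}(ii).
\end{proof}

\section{Proof of Theorem \ref{small}}\label{pfsmall}

In this section $\sigma=\ell=1$, so that $v(y)=(\log y)/y$.

\begin{lem}\label{pos}
We have $\rho(0)>0$.
\end{lem}

\begin{proof}
Consider $Z_y=v(y)^{-1/2}\sum_{p>y}g_p(\X_p)$ as $y\to\infty$. Its mean tends to $0$ by Lemma \ref{sums}(iv). Since $\X_p$ and $\X_p^2$ are uncorrelated,
\[
\tfrac23\langle z,o_p\rangle^2\le\operatorname{Var}\langle z,g_p(\X_p)\rangle\le|z|^2b_p^2.
\]
By Lemma \ref{sums}(ii) and (iii), the variance of $\langle z,Z_y\rangle$ is therefore $\asymp|z|^2$ for $z\in\V$. Each summand of $Z_y$ is $\ll y^{\theta-1/2}\log y=o(1)$. By Lindeberg's theorem, $Z_y$ converges in law along a subsequence to a nondegenerate centered Gaussian on $\V$.

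By \eqref{dec}, the characteristic functions of the $Z_y$ are all bounded by the integrable function $\exp(-c_2\min(|z|^2,|z|^a))$. Dominated convergence shows that, along the subsequence, the density of $Z_y$ at $0$ tends to a positive limit. Hence, for some $y$, the continuous density $\rho_y$ of $\sum_{p>y}g_p(\X_p)$ is positive at $0$. Restricting to the event that $\X_p=0$ for all $p\le y$, we get
\[
\rho(0)\ge\rho_y(0)\prod_{p\le y}\frac1{p+1}>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
By Lemma \ref{pos}, we have $\PP(|\LL(\X)|\le r)\asymp r^\kappa$ for $0<r\le1$. The second part of Lemma \ref{smooth}, with $U\asymp\log N$, gives
\[
\PP_N(|\LL(D)|\le r)=\PP(|\LL(\X)|\le r)+O\Bigl(\frac{r^{\kappa-1}}{\log N}\Bigr).
\]
The main term dominates when $r\ge C/\log N$ and $C$ is large. We have $|\F(N)|\asymp N$, and the $O(N^{1-\delta})$ discriminants for which the value is undefined are negligible. The theorem follows.
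\end{proof}

\section{Proof of Theorem \ref{barrier}}\label{pfbarrier}

The construction adapts a standard example from pseudorandomness: random signs conditioned on the residue of their sum modulo $3$ have exponentially small correlations.

For trivial $\pi$ we have $o_p\sim(\log p)^\ell p^{-\sigma}$. Let $y=C\log N\log_2N$, where $C$ is large in terms of $B$, and put
\[
u=\frac{y^\sigma}{(\log y)^\ell}\asymp_B(\log N)^\sigma(\log_2N)^{\sigma-\ell}.
\]
For $y<p\le2y$ we have $\frac12-o(1)\le uo_p\le1+o(1)$. For such $p$ and every integer $k\ge0$,
\[
\bigl|\E[e^{\pm iug_p(\X_p)}\X_p^k]\bigr|\le\frac1{p+1}+\max\bigl(|\cos(uo_p)|,|\sin(uo_p)|\bigr)\le0.95.
\]
There are $(C+o(1))\log N$ such primes, and the corresponding factors at all other primes have modulus at most $1$. By independence,
\begin{equation}\label{tiny}
\bigl|\E[\cos(u\LL(\X))\X_m]\bigr|\le\tfrac14N^{-B}\qquad\text{for all }m\ge1.
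\end{equation}
Define
\[
d\PP'=\frac{1+\cos(u\LL(\X))}{1+\E[\cos(u\LL(\X))]}\,d\PP.
\]
By \eqref{tiny}, we have $\PP'\le3\PP$ and $|\E'[\X_m]-\E[\X_m]|\le N^{-B}$ for all $m$.

Now fix an interval on which $\rho$ is bounded below by a positive constant. For large $N$ it contains an interval $I$ of length $1/u$ on which $\cos(ux)\ge\frac12$. Then
\[
\PP'(\LL(\X)\in I)-\PP(\LL(\X)\in I)\ge\tfrac13\PP(\LL(\X)\in I)\gg1/u.
\]
The cases $\ell=1$ and $\ell=0$ give the two assertions of the theorem.\qed

\end{document}
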